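\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mag}{\mathrm{Mag}}
\newcommand{\Ch}{\mathrm{Ch}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A short proof of the face decomposition]{A short proof of the face decomposition for magnitude homology of arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

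\begin{abstract}
Koizumi and Liu showed that the magnitude and the magnitude homology of a real central hyperplane arrangement split into pieces indexed by its faces.
We prove this using one exact sequence and one chain homotopy.
The exact sequence comes from cutting a convex polytope with a half-space, and the homotopy is the prism operator of the Tits product.
The same argument gives Koizumi's homological reciprocity theorem, and hence the complete computation of the groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\A$ be a finite set of linear hyperplanes in a real vector space $V$.
Counting the hyperplanes that separate two chambers defines a metric on the set $\Ch(\A)$ of chambers, namely the path metric of the tope graph.
Koizumi and Liu \cite{KL} studied its magnitude $\Mag(\A,q)$, in the sense of Leinster \cite{Leinster}, and its magnitude homology $MH_{k,\ell}(\A)$, in the sense of Hepworth--Willerton \cite{HW}.
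They introduced the \emph{interior} summand $MH^\circ_{k,\ell}(\A)$, computed from the chains that cross every hyperplane, and set
\[
\Mag^\circ(\A,q)=(-1)^{\rank\A}q^{\#\A}\Mag(\A,q).
\]
Write $\FF(\A)$ for the set of faces and $\A_F$ for the set of hyperplanes through a face $F$.
Their central result is the following.

\begin{thm}[{Koizumi--Liu \cite[Theorems 3.7 and 6.8]{KL}}]\label{main}
For every arrangement $\A$ and all $k,\ell\geq 0$,
\[
MH_{k,\ell}(\A)\cong\bigoplus_{F\in\FF(\A)}MH^\circ_{k,\ell}(\A_F),
\qquad
\Mag(\A,q)=\sum_{F\in\FF(\A)}\Mag^\circ(\A_F,q).
\]
\end{thm}

They deduced that the intersection lattice $L(\A)$ determines the magnitude.
They also conjectured the next statement, which turns the first formula into a recursion.

\begin{thm}[Koizumi \cite{Ko1}]\label{reciprocity}
If $\A$ has rank $r$ and $n$ hyperplanes, then
$MH^\circ_{k,\ell}(\A)\cong MH_{k-r,\ell-n}(\A)$.
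\end{thm}

The original proof of the homological part of Theorem \ref{main} passes to conditional oriented matroids.
It invokes the corner-peeling theorem of Knauer--Marc \cite{KM} and removes one corner at a time by a discrete Morse matching.
In \cite{Ko1}, Koizumi quotes the resulting vanishing theorem, and proves Theorem \ref{reciprocity} by a separate argument using poset topology, the Edelman--Walker theorem \cite{EW} and Alexander duality.
In \cite[Section 6]{Ko2}, he extends both results to oriented matroids, again as two separate propositions.
There the vanishing theorem is replaced by an argument with tope intervals and finite posets.
(For this last proof we rely on the summary given in \cite{Ko2}.)

We prove both theorems at once.
Fix a chamber $C$ and the number of times each hyperplane is to be crossed.
To each face $F$ of $C$ we attach a complex $K^F$ of chains whose first step, taken from $C$, crosses all of $\A_F$.
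The proof consists of two observations.
\begin{itemize}
\item The complexes $K^F$, sorted by $\codim F$, resolve the magnitude complex of chains starting at $C$.
This holds because the faces of a polytope inside an open half-space form an empty or contractible complex.
\item The complex $K^F$ is contractible unless the crossed hyperplanes are exactly those of $\A_F$.
The contraction is the prism operator of the map $D\mapsto FD$.
\end{itemize}
So at most one term of the resolution has homology, and the theorems can be read off.
The argument needs no induction on the arrangement, no Morse matching, no duality theorem, and no information about intervals in the tope graph.
Apart from the definitions and standard facts on sign vectors, it uses only the cellular chains of a polytope and the long exact homology sequence.

The statements in this paper are known; our contribution is the proof.
Several of its ingredients have precedents.
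The grading by crossing numbers is Koizumi's \cite{Ko1}, and the Morse matching of \cite{KL} already works by inserting gate projections into chains.
Viewing the magnitude complex as a filtration quotient goes back to \cite{HW}.
On Euler characteristics, Lemma \ref{halfspace} is a form of the Witt identity \cite[Chapter 7]{AM}, and its proof is the kind of convexity argument used for cellular resolutions by Bayer--Sturmfels \cite{BS}.
Faber--Muller--Smith \cite{FMS} use resolutions indexed by the faces of a chamber for toric rings.
We were also guided by Asao--Ivanov's description of magnitude homology as a Tor functor \cite{AI}, although the proof does not depend on it.

Section 2 sets up notation.
Section 3 contains the main argument.
Section 4 derives Theorems \ref{main} and \ref{reciprocity} and their consequences.

\subsection*{Use of AI}
The argument and the text were produced by an AI system.
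No step depends on a computer calculation.

\subsection*{Convention}
As in \cite{KL}, arrangements are finite, real and central, but need not be essential.
We do not treat the affine and non-realizable settings of \cite{Ko1,Ko2}.
Homology has integer coefficients, and groups with a negative index are zero.
The set $\N^\A$ is ordered coordinatewise.
For $w\in\N^\A$ we put $|w|=\sum_H w_H$ and $\supp w=\{H\mid w_H>0\}$, and $\one_\B$ is the indicator vector of $\B\subseteq\A$.

\section{Recollections}

\subsection{Hyperplane arrangements}
The facts below can be found in \cite[Chapter 1]{AM}.
Choosing a linear form $\alpha_H$ with kernel $H$ for each $H\in\A$ identifies a face $F$ with its sign vector $(F_H)_{H\in\A}\in\{+,-,0\}^\A$.
We write $F\leq G$ if $F_H\in\{0,G_H\}$ for all $H$.
We have $\A_F=\{H\mid F_H=0\}$ and $\codim F=\rank\A_F$.
Note that a face $F$ of a given chamber $C$ is determined by $\A_F$.

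For chambers $C$ and $D$, put $S(C,D)=\{H\mid C_H\neq D_H\}$ and $d(C,D)=\#S(C,D)$.
The \emph{Tits product} of faces $F$ and $G$ is the face $FG$ given by
\[
(FG)_H=G_H\quad(H\in\A_F),\qquad (FG)_H=F_H\quad(H\notin\A_F).
\]
It is a chamber whenever $G$ is.
If $F\leq C$, then $F(-C)$ is the unique chamber $D$ with $S(C,D)=\A_F$.
Finally, restricting sign vectors to $\A_F$ gives a bijection
\begin{equation}\label{local}
\{C\in\Ch(\A)\mid F\leq C\}\xrightarrow{\ \cong\ }\Ch(\A_F),
\end{equation}
which preserves the sets $S(C,D)$.

\subsection{Magnitude homology}
A \emph{$k$-chain} is a tuple $\vec x=(x_0,\dots,x_k)$ of chambers.
It is \emph{proper} if consecutive entries differ, and its \emph{length} is $\sum_i d(x_{i-1},x_i)$.
The group $MC_{k,\ell}(\A)$ is free abelian on the proper $k$-chains of length $\ell$, with differential
\[
\partial\vec x=\sum_i(-1)^i(x_0,\dots,\widehat{x_i},\dots,x_k),
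\]
summed over those $0<i<k$ for which the deletion preserves the length.
Its homology is $MH_{k,\ell}(\A)$.
The magnitude is the sum of the entries of the inverse of the matrix $[q^{d(C,D)}]$.
By \cite[Theorem 2.8]{HW}, its expansion at $q=0$ is
\begin{equation}\label{euler}
\Mag(\A,q)=\sum_{k,\ell\geq0}(-1)^k\rank MH_{k,\ell}(\A)\,q^\ell.
\end{equation}

The \emph{crossing vector} of a chain $\vec x$ is $\sum_i\one_{S(x_{i-1},x_i)}\in\N^\A$.
Its $H$-coordinate counts the sign changes in $(x_0)_H,\dots,(x_k)_H$, and its coordinates add up to the length.
Deleting an entry cannot increase any coordinate.
Hence a deletion preserves the length if and only if it preserves the crossing vector.

It follows that the proper chains with $x_0=C$ and crossing vector $w$ span a subcomplex $MC_{*,w}(\A)_C$.
Denoting its homology by $MH_{*,w}(\A)_C$, we have
\begin{equation}\label{split}
MH_{k,\ell}(\A)=\bigoplus_{C\in\Ch(\A)}\ \bigoplus_{|w|=\ell}MH_{k,w}(\A)_C.
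\end{equation}
The \emph{interior magnitude homology} $MH^\circ_{k,\ell}(\A)$ is the sum of the terms with $\supp w=\A$.

\section{A resolution of the magnitude complex}

In this section we fix a chamber $C$ and a vector $w\in\N^\A$.
Our goal is the following statement, which combines the localization and periodicity theorems of \cite[Section 3]{Ko1} for central arrangements.

\begin{thm}\label{key}
\leavevmode
\begin{enumerate}
\item If no face $F\leq C$ satisfies $\A_F=\supp w$, then $MH_{*,w}(\A)_C=0$.
\item If $F\leq C$ and $\A_F=\supp w$, then for all $k$,
\[
MH_{k,w}(\A)_C\cong MH_{k-\codim F,\;w-\one_{\A_F}}(\A)_{F(-C)}.
\]
\end{enumerate}
\end{thm}

The theorem is a tautology for the empty arrangement, so we assume $r=\rank\A\geq1$.

\subsection{The faces of a chamber}
Pick a point $u\in C$, and rescale the forms so that $\alpha_H(u)=1$ for all $H$.
Consider the polytope
\[
Q=\conv\{\alpha_H\mid H\in\A\}\subset\{\alpha\in V^*\mid\alpha(u)=1\}.
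\]
The affine functions on the hyperplane on the right are the evaluations at points $v\in V$.
Such a function is nonnegative on $Q$ exactly when $v$ lies in a face $F\leq C$.
Its zero set in $Q$ is then
\[
Q_F=\conv\{\alpha_H\mid H\in\A_F\},
\]
which has dimension $\codim F-1$ and contains $\alpha_H$ only for $H\in\A_F$.
Thus $F\mapsto Q_F$ is an order-reversing bijection from the faces of $C$ to the faces of $Q$, including $Q$ itself and $Q_C=\varnothing$.

Let $W_\bullet$ be the augmented cellular chain complex of $Q$, graded so that $W_p$ has as its basis the faces $F\leq C$ of codimension $p$.
For a chamber $D$, let $W^D_\bullet$ be the subcomplex spanned by the faces with $\A_F\subseteq S(C,D)$.
In particular, $W^C_\bullet$ is a single copy of $\Z$ in degree $0$.

\begin{lem}\label{halfspace}
If $D\neq C$, then $W^D_\bullet$ is exact.
\end{lem}

\begin{proof}
Regard a point $v\in D$ as a function on $Q$.
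It is negative at $\alpha_H$ for $H\in S(C,D)$, and positive at the other $\alpha_H$.
So $W^D_\bullet$ is the augmented chain complex of the complex $Q^-$ formed by the faces of $Q$ on which $v<0$.

The polytope $P=Q\cap\{v\leq0\}$ is nonempty because $D\neq C$.
As $v$ vanishes at no vertex of $Q$, the faces of $P$ outside $Q^-$ come in pairs
\[
R\cap\{v=0\}\ \subset\ R\cap\{v\leq0\},
\]
one pair for each face $R$ of $Q$ on which $v$ takes both signs.
The first member is a facet of the second.
Any other face of $P$ containing the first member belongs to the pair of a face $R'\supsetneq R$.
Removing the pairs in order of decreasing $\dim R$ is therefore a sequence of elementary collapses from $P$ to $Q^-$.
Hence $Q^-$ is contractible.
\end{proof}

\subsection{Construction of the resolution}
Let $N_k$ be the free abelian group on all $k$-chains, modulo the non-proper ones.
With the full alternating sum of deletions
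\[
\delta\vec x=\sum_{i=0}^k(-1)^i(x_0,\dots,\widehat{x_i},\dots,x_k)\qquad(k\geq 1),
\]
these groups form the usual normalized chain complex $N$.
Define the \emph{weight} of $\vec x$ to be the crossing vector of $(C,x_0,\dots,x_k)$.
Deletions do not increase the weight.
So the chains of weight $\leq w$ span a subcomplex $N^{\leq w}$, and those of weight $\leq w$ and $\neq w$ span a subcomplex $N^{<w}$.

\begin{defn}
Put $K=N^{\leq w}/N^{<w}$; its basis is the set of proper chains of weight $w$.
For a face $F\leq C$, let $K^F\subseteq K$ be spanned by the basis chains with $\A_F\subseteq S(C,x_0)$.
\end{defn}

Let $\vec x$ be a basis chain of $K$ with $k\geq1$.
Deleting $x_k$ lowers the weight.
Deleting an inner entry preserves the weight exactly when that deletion occurs in $\partial$.
Deleting $x_0$ preserves the weight exactly when $S(C,x_0)\subseteq S(C,x_1)$, and this inclusion is then strict since $x_0\neq x_1$.
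The differential of $K$ is therefore
\begin{equation}\label{diff}
\delta\vec x=\partial\vec x+
\begin{cases}
(x_1,\dots,x_k),&\text{if }S(C,x_0)\subsetneq S(C,x_1);\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
This shows that each $K^F$ is a subcomplex.
Moreover, the extra term never starts at $C$.
So we get a chain map $\varepsilon\colon K\to MC_{*,w}(\A)_C$ by keeping the chains with $x_0=C$ and sending the others to zero.

Set
\[
E_p=\bigoplus_{\substack{F\leq C\\ \codim F=p}}F\otimes K^F\ \subseteq\ W_p\otimes K,
\]
so that $E_0=K^C=K$.
The boundary of $F$ in $W_\bullet$ involves only faces $G$ with $\A_G\subseteq\A_F$, and for these $K^F\subseteq K^G$.
Hence the differential of $W_\bullet$ induces chain maps $E_p\to E_{p-1}$.

\begin{prop}\label{resolution}
The following sequence of chain complexes is exact:
\[
0\to E_r\to\cdots\to E_1\to E_0\xrightarrow{\ \varepsilon\ }MC_{*,w}(\A)_C\to0.
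\]
\end{prop}

\begin{proof}
As a sequence of abelian groups, it is a direct sum over the basis chains $\vec x$ of $K$.
If $x_0\neq C$, the summand of $\vec x$ is $W_\bullet^{x_0}\otimes\vec x$, which is exact by Lemma \ref{halfspace}.
If $x_0=C$, the summand is the isomorphism $\varepsilon\colon\Z\vec x\to\Z\vec x$.
\end{proof}

\subsection{Homology of the terms}

\begin{lem}\label{prism}
Let $F\leq C$.
If $\supp w\neq\A_F$, then $K^F$ is contractible.
If $\supp w=\A_F$, then $K^F=MC_{*,\,w-\one_{\A_F}}(\A)_{F(-C)}$.
\end{lem}

\begin{proof}
Suppose first that $\supp w\subseteq\A_F$.
A basis chain of $K^F$ satisfies
\[
S(C,x_i)\subseteq\supp w\subseteq\A_F\subseteq S(C,x_0)\quad\text{for all }i.
\]
Taking $i=0$ shows that $K^F=0$ unless $\supp w=\A_F$.
In that case the basis chains are exactly the proper chains with $x_0=F(-C)$ and crossing vector $w-\one_{\A_F}$.
Taking $i=1$ shows that the extra term in \eqref{diff} does not occur.
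This proves the lemma when $\supp w\subseteq\A_F$.

Now suppose that $\supp w\not\subseteq\A_F$.
Write $F\vec x=(Fx_0,\dots,Fx_k)$, and consider the prism operator
\[
h\vec x=\sum_{i=0}^k(-1)^i(Fx_0,\dots,Fx_i,x_i,\dots,x_k).
\]
Every term is non-proper if $\vec x$ is, so $h$ is defined on $N$.
It satisfies the usual identity
\begin{equation}\label{homotopy}
\delta h\vec x+h\delta\vec x=\vec x-F\vec x.
\end{equation}
Indeed, in $\delta h\vec x$ the deletions of $Fx_i$ and $x_i$ from the $i$-th term telescope to $\vec x-F\vec x$, and the other deletions add up to $-h\delta\vec x$.

We compare weights one hyperplane at a time.
For $H\in\A_F$, we have $(Fx_j)_H=(x_j)_H$.
So each term of $h\vec x$ has the same weight at $H$ as $\vec x$, and so does $F\vec x$.
For $H\notin\A_F$, we have $(Fx_j)_H=F_H=C_H$.
So the $i$-th term of $h\vec x$ has the same weight at $H$ as $(x_i,\dots,x_k)$, which is at most that of $\vec x$, while $F\vec x$ has weight $0$ at $H$.

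Thus $h$ does not increase weights, and it descends to $K$.
Since $w_H>0$ for some $H\notin\A_F$, the map $\vec x\mapsto F\vec x$ sends $N^{\leq w}$ into $N^{<w}$.
So \eqref{homotopy} becomes $\delta h+h\delta=\mathrm{id}$ on $K$.
Finally, $h$ preserves $K^F$, because $Fx_0$ and $x_0$ have the same signs on $\A_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Break the sequence of Proposition \ref{resolution} into short exact sequences
\[
0\to Z_{j+1}\to E_j\to Z_j\to0,\qquad Z_0=MC_{*,w}(\A)_C,\quad Z_{r+1}=0.
\]
Whenever $E_j$ has zero homology, $H_k(Z_j)\cong H_{k-1}(Z_{j+1})$ for all $k$.
In case (1), this holds for every $j$ by Lemma \ref{prism}, so $H_*(Z_0)=0$.

In case (2), the face $F$ is unique; put $p=\codim F$.
By Lemma \ref{prism}, $H_*(E_j)=0$ for $j\neq p$, and $H_*(E_p)=H_*(K^F)$.
The sequences with $j>p$ give $H_*(Z_{p+1})=0$, and the remaining ones give
\[
H_k(Z_0)\cong H_{k-p}(Z_p)\cong H_{k-p}(K^F)=MH_{k-p,\,w-\one_{\A_F}}(\A)_{F(-C)}.\qedhere
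\]
\end{proof}

\section{Magnitude homology of arrangements}

\subsection{Face decomposition and reciprocity}

\begin{proof}[Proof of Theorem \ref{reciprocity}]
Apply Theorem \ref{key} (2) to the face $F=\bigcap\A$, for which $\A_F=\A$, $\codim F=r$ and $F(-C)=-C$.
Then sum over all $C$ and all $w\geq\one_\A$ with $|w|=\ell$, and use \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{key} (1), a pair $(C,w)$ contributes to \eqref{split} only if $\supp w=\A_F$ for a face $F\leq C$, and this face is unique.
Hence
\[
MH_{k,\ell}(\A)=\bigoplus_{F\in\FF(\A)}\Biggl(\ \bigoplus_{C\geq F}\ \bigoplus_{\substack{|w|=\ell\\ \supp w=\A_F}}MH_{k,w}(\A)_C\Biggr).
\]
A chain that starts at a chamber $C\geq F$ and crosses only hyperplanes of $\A_F$ stays among the chambers $\geq F$.
So the bijection \eqref{local} identifies the bracketed sum with $MH^\circ_{k,\ell}(\A_F)$, already at the level of chain complexes.
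This is the first formula.

Combining it with Theorem \ref{reciprocity} for each $\A_F$, we obtain
\begin{equation}\label{recursion}
MH_{k,\ell}(\A)\cong\bigoplus_{F\in\FF(\A)}MH_{k-\codim F,\;\ell-\#\A_F}(\A_F).
\end{equation}
By \eqref{euler}, taking Euler characteristics gives
\[
\Mag(\A,q)=\sum_{F\in\FF(\A)}(-1)^{\codim F}q^{\#\A_F}\Mag(\A_F,q),
\]
which is the second formula.
\end{proof}

\begin{cor}[\cite{KL,Ko1}]
The groups $MH_{k,\ell}(\A)$ are free abelian.
Their ranks, and hence $\Mag(\A,q)$, depend only on $L(\A)$.
\end{cor}

\begin{proof}
Group the faces in \eqref{recursion} by the flat $X$ that they span.
By Zaslavsky's theorem \cite{Zaslavsky}, there are $\sum_{Y\geq X}|\mu(X,Y)|$ such faces, where $\mu$ is the M\"obius function of $L(\A)$.
For each of them, $L(\A_F)$ is the interval $[V,X]$, whose rank is $\codim F$ and which has $\#\A_F$ atoms.
Each chamber contributes the magnitude homology of a point, namely $\Z$ in bidegree $(0,0)$.
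All other summands have length less than $\ell$, so the claim follows by induction on $\ell$.
\end{proof}

\subsection{The complete computation}
Iterating Theorem \ref{key} recovers the face-flag formula of \cite[Theorem 6.4]{Ko1}, in the refined form due to Liu \cite{Liu}.

\begin{cor}\label{flags}
Let $C$ be a chamber, and let $w\in\N^\A$ have largest coordinate $m$.
Put $\B_j=\{H\mid w_H\geq j\}$ for $1\leq j\leq m$.
If each $\B_j$ equals $\A_G$ for some face $G\leq C$, then $MH_{*,w}(\A)_C$ is a single copy of $\Z$, in degree $\sum_j\rank\B_j$.
Otherwise it is zero.
\end{cor}

\begin{proof}
We use induction on $m$.
For $m=0$, the only proper chain is $(C)$.
For $m>0$, Theorem \ref{key} (1) lets us assume that $\B_1=\A_F$ with $F\leq C$.
Part (2) then replaces $(C,w)$ by $(F(-C),w-\one_{\B_1})$, whose level sets are $\B_2,\dots,\B_m$, and lowers the degree by $\rank\B_1$.
The condition on these sets is the same for both chambers.
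Indeed, $G\mapsto F(-G)$ exchanges the faces $G$ of $C$ and of $F(-C)$ that satisfy $\A_G\subseteq\A_F$, and it preserves $\A_G$.
\end{proof}

\begin{ex}
Let $\A$ consist of $n\geq2$ lines in a plane, so that the tope graph is a cycle of length $2n$.
Then $Q$ is a segment.
If $F_1,F_2$ are the boundary rays of $C$ and $O$ is the origin, the resolution reads
\[
0\to K^O\to K^{F_1}\oplus K^{F_2}\to K\to MC_{*,w}(\A)_C\to0.
\]
The vectors $w$ allowed by Corollary \ref{flags} are $a\one_\A+b\one_{\A_{F_i}}$ with $a,b\geq0$ and $i\in\{1,2\}$.
Therefore
\[
\sum_{k,\ell}\rank MH_{k,\ell}(\A)\,t^kq^\ell=\frac{2n(1+tq)}{(1-tq)(1-t^2q^n)},
\]
in agreement with the tables for $n=2,3,4$ in the appendix of \cite{KL}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AM} M. Aguiar and S. Mahajan, \emph{Topics in hyperplane arrangements}, Math. Surveys Monogr. 226, Amer. Math. Soc., 2017.

\bibitem{AI} Y. Asao and S. O. Ivanov, \emph{Magnitude homology is a derived functor}, arXiv:2402.14466.

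\bibitem{BS} D. Bayer and B. Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. 502 (1998), 123--140.

\bibitem{EW} P. H. Edelman and J. W. Walker, \emph{The homotopy type of hyperplane posets}, Proc. Amer. Math. Soc. 94 (1985), 221--225.

\bibitem{FMS} E. Faber, G. Muller and K. E. Smith, \emph{Non-commutative resolutions of toric varieties}, Adv. Math. 351 (2019), 236--274.

\bibitem{HW} R. Hepworth and S. Willerton, \emph{Categorifying the magnitude of a graph}, Homology Homotopy Appl. 19 (2017), no.~2, 31--60.

\bibitem{KM} K. Knauer and T. Marc, \emph{Corners and simpliciality in oriented matroids and partial cubes}, European J. Combin. 112 (2023), 103714.

\bibitem{Ko1} J. Koizumi, \emph{Magnitude homology of tope graphs}, arXiv:2607.11863.

\bibitem{Ko2} J. Koizumi, \emph{Magnitude and motivic zeta functions of matroids}, arXiv:2609.07977.

\bibitem{KL} J. Koizumi and Y. Liu, \emph{Magnitude homology of real hyperplane arrangements}, arXiv:2604.03718.

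\bibitem{Leinster} T. Leinster, \emph{The magnitude of a graph}, Math. Proc. Cambridge Philos. Soc. 166 (2019), 247--264.

\bibitem{Liu} Y. Liu, \emph{Mod 2 magnitude cohomology ring of real hyperplane arrangements}, arXiv:2608.24869.

\bibitem{Zaslavsky} T. Zaslavsky, \emph{Facing up to arrangements: face-count formulas for partitions of space by hyperplanes}, Mem. Amer. Math. Soc. 1 (1975), no.~154.

\end{thebibliography}

\end{document}
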